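\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\setlist{itemsep=0pt,topsep=5pt}

\title{Zeros of the Tutte Polynomial of Highly Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The real zeros of the Tutte polynomials $Z_G(q,v)$ of graphs are dense in the half-strip $q>32/27$, $-1\le v<0$. We show that high connectivity confines them to the neighbourhoods of the lines on which $q$ is an integer. Fix $v\in[-1,0)$ and $\varepsilon>0$. If $G$ is a large $n$-vertex graph of connectivity at least $n^{7/8+\varepsilon}$, then $Z_G(q,v)$ has exactly one real zero extremely close to each integer $0\le j\le n^{\varepsilon}$, and no other real zeros in that range. This extends a theorem of Woodall on complete bipartite graphs. We also prove that large minimum degree alone forces a complex zero near every small integer, and that the real chromatic zeros of a minor-closed class determine its edge density up to a constant factor.
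\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with vertex set $V$ and edge set $E$. By the \emph{Tutte polynomial} of $G$ we mean its random cluster form
\[
Z_G(q,v)=\sum_{F\subseteq E}q^{c(F)}v^{|F|},
\]
in which $c(F)$ counts the components of $(V,F)$. We work in the antiferromagnetic range $-1\le v<0$, whose endpoint gives the chromatic polynomial $P_G(q)=Z_G(q,-1)$.

Jackson~\cite{Jac} proved that $0$ and $1$ are the only chromatic zeros in $(-\infty,32/27]$, and Thomassen~\cite{Tho} proved that chromatic zeros are dense in the rest of the real line. Jackson and Sokal~\cite{JS} extended the first result to the $(q,v)$ plane. Ok and Perrett~\cite{OP} extended the second, and showed in particular that the real zeros of Tutte polynomials are dense in the half-strip $q>32/27$, $-1\le v<0$. Correspondingly, Goldberg and Jerrum~\cite{GJ} showed that the sign of $P_G(q)$ is \#P-hard to compute at each non-integer rational $q>32/27$.

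The graphs used to prove density are glued together along cuts of two vertices, so it is natural to ask what happens when small cuts are excluded. Work on this question has concentrated on the interval $(1,2)$, see for example~\cite{DK,Roy}. For larger $q$, the closest result we know is due to Woodall~\cite{Woo77}: if $b$ is large in terms of $a$, then $K_{a,b}$ has real chromatic zeros arbitrarily close to each of $2,3,\dots,\lfloor a/2\rfloor$. Thus these bipartite graphs imitate complete graphs. Our main result is that all graphs of sufficiently high connectivity do so, and that the intervals between the integers are free of zeros.

\begin{theorem}\label{thm:main}
For each $v\in[-1,0)$ there is a constant $C$ with the following property. Let $G$ be a $k$-connected graph on $n\ge2$ vertices, let $R\ge\log n$ be an integer, and suppose that
\[
k\ge C\,n^{7/8}\sqrt{R\log n}.
\]
Then $Z_G(\cdot\,,v)$ has exactly $R+1$ real zeros $0=q_0<q_1<\dots<q_R$ in $(-\infty,R+\frac12]$. They are simple, and
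\[
|q_j-j|\le 24j\exp\Big(-\frac{|v|k}{210j}\Big)\qquad(1\le j\le R).
\]
\end{theorem}

In particular, at a fixed non-integer $q>0$, the Tutte polynomial of every large $n^{7/8+\varepsilon}$-connected graph has sign $(-1)^{n-\lceil q\rceil}$, whatever its chromatic number. Some upper restriction on $q$ is needed, because joining a graph to $K_k$ makes it $k$-connected and translates its chromatic zeros by $k$.

If the zeros are allowed to be complex, then we need no connectivity and no bound on the number of vertices.

\begin{theorem}\label{thm:degree}
Let $v\in[-1,0)$ and let $G$ have minimum degree $d$. For every integer $j\ge1$, the polynomial $Z_G(\cdot\,,v)$ has a complex zero within distance $24j\exp(-|v|d/(210j))$ of $j$.
\end{theorem}

These zeros need not be real, and we can locate the degree at which real zeros are forced. A graph of minimum degree at least $(\frac12+\varepsilon)n$ has connectivity at least $2\varepsilon n$. By Theorem~\ref{thm:main} it has $\Omega(n^{1/4}/\log n)$ distinct real chromatic zeros. The constant $\frac12$ is best possible.

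\begin{proposition}\label{prop:half}
For each integer $r\ge2$ there are arbitrarily large connected $n$-vertex graphs with minimum degree at least $(\frac12-\frac1{2r})n$ and at most $r^2$ distinct real chromatic zeros.
\end{proposition}

Finally, Oxley~\cite{Oxl}, Woodall~\cite{Woo97} and Thomassen~\cite{Tho} bounded the real chromatic zeros of a minor-closed class in terms of its degeneracy. This is the upper bound below. We show that it has the right order for every class.

\begin{theorem}\label{thm:minor}
Let $d\ge1$ be the largest minimum degree of a simple graph in a proper minor-closed class, and let $\rho$ be the supremum of the real chromatic zeros of the simple graphs in the class. Then $\frac{d}{4e}-\frac12\le\rho\le d$.
\end{theorem}

By the theorems of Kostochka~\cite{Kos} and Thomason~\cite{Thm}, it follows that $\rho=\Theta(t\sqrt{\log t})$ for the graphs with no $K_t$ minor.

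Throughout, we write $p=-v\in(0,1]$ and $(q)_b=q(q-1)\cdots(q-b+1)$. Logarithms are natural and $0^0=1$.

\section{The Multivariate Tutte Polynomial}

We shall attach weights both to edges and to components, as in~\cite{EM}. A \emph{weighted graph} is a multigraph $H$ in which each edge $e$ has a weight $w_e\in[0,1]$. For a function $f$ on the non-empty subsets of $V(H)$, let
\begin{equation}\label{eq:W}
W(H,f)=\sum_{F\subseteq E(H)}(-1)^{|V(H)|-c(F)}\prod_{e\in F}(-w_e)\prod_Af(A),
\end{equation}
where $A$ runs over the vertex sets of the components of $(V(H),F)$. The graph with no vertices has $W=1$. If every edge of an $n$-vertex graph $G$ has weight $p$, then taking $f$ to be constant gives
\[
Z_G(q,v)=(-1)^nW(G,-q).
\]

Let $\mu(A)$ be $(-1)^{|A|-1}$ times the sum of $\prod_{e\in F}(-w_e)$ over the connected spanning subgraphs $(A,F)$ of $H[A]$. Then
\begin{equation}\label{eq:part}
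W(H,f)=\sum_{\mathcal P}\prod_{A\in\mathcal P}\mu(A)f(A),
\end{equation}
where $\mathcal P$ runs over the partitions of $V(H)$. In a minor of $H$, we evaluate $f$ on the corresponding set of original vertices. With this convention, an edge $e$ which is not a loop satisfies
\begin{equation}\label{eq:dc}
W(H,f)=W(H-e,f)+w_eW(H/e,f),
\end{equation}
and a loop $e$ contributes a factor $1-w_e$. By induction, $W(H,f)\ge0$ whenever $f\ge0$. Applying this to $H[A]$, with $f$ vanishing on the proper subsets of $A$, gives the familiar inequality $\mu(A)\ge0$, see~\cite{Sok}. Consequently, for $f\ge0$, the value $W(H,f)$ does not decrease when $f$ is increased or a non-loop edge is added.

Call $f$ \emph{admissible} if $1\le f(A)\le f(B)$ whenever $\emptyset\ne A\subseteq B$. If $f$ is admissible and $H$ is loopless, then $W(H,f)\ge1$.

\begin{lemma}\label{lem:vertex}
Let $H$ be loopless and $f$ admissible. If a vertex $a$ is joined to $r$ distinct vertices by edges of weight $p$, then $W(H,f)\ge(1+pr)W(H-a,f)$.
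\end{lemma}

\begin{proof}
We may assume that these edges $e_1,\dots,e_r$ are the only edges at $a$. By~\eqref{eq:dc},
\[
W(H,f)=f(\{a\})W(H-a,f)+p\sum_{i=1}^rW\big((H-e_1-\dots-e_{i-1})/e_i,f\big).
\]
Each graph in the sum arises from $H-a$ by adding non-loop edges and absorbing $a$ into one vertex. The latter operation can only increase $f$. So each term of the sum is at least $W(H-a,f)$.
\end{proof}

For the rest of this section, $H$ is simple, all its edges have weight $p$, and $f$ is admissible. Define
\[
\omega(A)=\frac{\mu(A)\,W(H-A,f)}{W(H,f)}\ \ge 0 .
\]
These numbers measure the response of $W$ to a change in $f$. Indeed, \eqref{eq:part} shows that for any function $g$,
\begin{equation}\label{eq:deriv}
\frac{d}{ds}\log W(H,f+sg)\Big|_{s=0}=\sum_Ag(A)\,\omega(A).
\end{equation}
For a vertex $y$ and a condition $\mathcal C$, let $\omega_y(\mathcal C)$ be the sum of $\omega(A)$ over the sets $A\ni y$ which satisfy $\mathcal C$. Let $\Gamma(A)$ be the set of vertices outside $A$ with a neighbour in $A$. The next lemma is our main tool. Its bounds in (ii) and (iii) do not depend on $f$.

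\begin{lemma}\label{lem:escape}
Let $y\in V(H)$ and $X\subseteq V(H)$.
\begin{enumerate}[label=(\roman*)]
\item $\sum_{A\ni y}f(A)\,\omega(A)=1$.
\item $\sum_{A\ni y,\,A\cap X=\emptyset}|\Gamma(A)\cap X|\,\omega(A)\le1/p$.
\item For every integer $s\ge1$ and real $L>0$,
\[
\omega_y\big(|A\cap X|<s\text{ and }|\Gamma(A)\cap X|\ge L\big)\le\frac{es}{pL}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), group the partitions in~\eqref{eq:part} by the part containing $y$.

For (ii), we may assume that $y\notin X$. Group the sets $F$ in~\eqref{eq:W} by the vertex set $A$ of the component of $(V(H),F)-X$ containing $y$. Let $H_A$ be obtained from $H$ by deleting all edges incident with $A$, except those going to $X$, and then identifying $A$ to a single vertex $a$. A set $F$ in the group of $A$ consists of a connected spanning subgraph of $H[A]$ and an arbitrary set of edges of $H_A$. Therefore
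\[
W(H,f)=\sum_{A\ni y,\,A\cap X=\emptyset}\mu(A)\,W(H_A,f).
\]
The graph $H_A$ is loopless, the neighbours of $a$ are the vertices of $\Gamma(A)\cap X$, and $H_A-a=H-A$. Now (ii) follows from Lemma~\ref{lem:vertex}.

For (iii), let $X'$ contain each vertex of $X$ independently with probability $1/s$. A set $A$ satisfying the condition misses $X'$ with probability at least $(1-1/s)^{s-1}\ge1/e$. The variable $|\Gamma(A)\cap X'|$ is independent of this event and has mean at least $L/s$. Apply (ii) to $X'$ and take expectations.
\end{proof}

\section{Strategy}

When $q>0$, the terms of $W(G,-q)$ alternate in sign. To remove the cancellation, we prescribe the colours on a small set $S$ of vertices. We shall find that the term in which these colours are all different dominates, even though $|S|$ is much larger than $q$. This term contains the factor $(q)_{|S|}$, which accounts for the zeros near the integers.

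A \emph{field with $b$ colours} on a weighted graph $H$ is a family of numbers $u_{x,i}\in[0,1]$, for $x\in V(H)$ and $1\le i\le b$. Its \emph{potential} is the increasing function
\[
\Phi(A)=\sum_{i=1}^b\Big(1-\prod_{x\in A}u_{x,i}\Big).
\]
Let $q\ge b$ be a positive integer, and put $u_{x,i}=1$ for $i>b$. Expanding the product over the edges gives
\begin{equation}\label{eq:potts}
\sum_{\sigma:V(H)\to[q]}\ \prod_{e=xy}\big(1-w_e\mathbf 1[\sigma(x)=\sigma(y)]\big)\prod_xu_{x,\sigma(x)}=(-1)^{|V(H)|}\,W(H,\Phi-q),
\end{equation}
because a component $A$ contributes $\sum_{i=1}^q\prod_{x\in A}u_{x,i}=q-\Phi(A)$.

Now let $G$ have $n$ vertices and all weights equal to $p$. Fix $S\subseteq V$, and write $m=|S|$ and $H=G-S$. For $B\subseteq S$ and $A\subseteq V(H)$, let $e(A,B)$ be the number of edges between them. For a partition $\pi$ of $S$, define
\[
\varphi_B(A)=1-(1-p)^{e(A,B)},\qquad \Phi_\pi=\sum_{B\in\pi}\varphi_B,\qquad W_\pi(q)=W(H,\Phi_\pi-q).
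\]
Note that $\Phi_\pi$ is the potential of a field with $|\pi|$ colours. For disjoint $B$ and $B'$ we have
\begin{equation}\label{eq:union}
\varphi_B+\varphi_{B'}=\varphi_{B\cup B'}+\varphi_B\varphi_{B'},
\end{equation}
so refining $\pi$ can only increase $\Phi_\pi$. We put $t(\pi)=m-|\pi|$, and use the subscript $0$ for the partition into singletons.

Let $e(\pi)$ be the number of edges inside the blocks of $\pi$. Sorting the maps $V\to[q]$ by the partition that they induce on $S$, and using~\eqref{eq:potts}, we get
\begin{equation}\label{eq:pin}
Z_G(q,v)=(-1)^{n-m}\sum_\pi(1-p)^{e(\pi)}\,(q)_{|\pi|}\,W_\pi(q).
\end{equation}
This holds for all large integers $q$, and hence identically.

\begin{definition}
Let $R\ge\log n$ be a positive integer. The set $S$ is an \emph{anchor of order $R$} if $m\ge20R$ and every partition $\pi$ of $S$ has a refinement $\tau$ such that $\Phi_\tau\ge10R$ and
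\[
W_\tau(q)\le(100m)^{-t(\pi)}\,W_0(q)\qquad\text{for all }q\in[0,R+1].
\]
\end{definition}

\begin{lemma}\label{lem:anchor}
Suppose that $G$ has an anchor of order $R$. For $j=0,\dots,R$, the disc $|z-j|<n^{-2}$ contains exactly one zero of $Z_G(\cdot\,,v)$, which is real and simple. If $q\in[0,R+1]$ has distance at least $n^{-2}$ from the integers, then $Z_G(q,v)$ is non-zero with sign $(-1)^{n-\lceil q\rceil}$.
\end{lemma}

\begin{proof}
Note that $n\ge m\ge20$ and $\Phi_0\ge10R$. Let $q\in[0,R+1]$, and let $z$ be a complex number with $|z-q|\le n^{-2}$ whose distance from the integers is at least $n^{-2}$. We claim that
\begin{equation}\label{eq:dominant}
\left|\frac{Z_G(z,v)}{(-1)^{n-m}(z)_mW_0(q)}-1\right|<\frac12 .
\end{equation}

Since $\Phi_0-q\ge1$, equation~\eqref{eq:part} gives
\[
|W_0(z)-W_0(q)|\le\big((1+n^{-2})^n-1\big)W_0(q)\le\tfrac1{10}W_0(q).
\]
Let $\pi$ have $t(\pi)=t\ge1$, and let $\tau$ be as in the definition. As $0\le\Phi_\pi\le\Phi_\tau$ and $\Phi_\tau\ge2q$, we have $|\Phi_\pi-q|\le\Phi_\tau-q$. Hence $|\Phi_\pi-z|\le(1+n^{-2})(\Phi_\tau-q)$, and~\eqref{eq:part} gives
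\[
|W_\pi(z)|\le2W_\tau(q)\le2(100m)^{-t}W_0(q).
\]
Such a partition is determined by a forest on $S$ with $t$ edges, so there are at most $(m^2/2)^t/t!$ of them. By~\eqref{eq:pin}, their total contribution to the quotient in~\eqref{eq:dominant} has modulus at most
\[
a_t=\frac{2\,(m/200)^t}{t!\,\prod_{i=m-t}^{m-1}|z-i|}.
\]
If $t\le m/2$, then each factor $|z-i|$ is at least $m/4$, so $a_t\le2\cdot50^{-t}$. These terms sum to at most $2/49$. If $t>m/2$, then $t!\ge(m/(2e))^t$. Moreover, all but at most one of the factors $|z-i|$ are at least $1/2$, so their product is at least $2^{-t}n^{-2}$. Thus $a_t\le2n^2(e/50)^t\le2n^2e^{-t}$. Since $m/2\ge10\log n$, these terms sum to at most $4n^{-8}$. This proves~\eqref{eq:dominant}.

Taking $z=q$ gives the sign, since $W_0(q)>0$ and $(q)_m$ has $m-\lceil q\rceil$ negative factors. Taking $q=j$ and applying Rouch\'e's theorem on the circle $|z-j|=n^{-2}$ gives exactly one zero in the disc, counted with multiplicity. It is real because non-real zeros come in conjugate pairs.
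\end{proof}

Theorem~\ref{thm:degree} rests on a different idea, reminiscent of Tutte's explanation~\cite{Tut} of the chromatic zeros of triangulations near $(3+\sqrt5)/2$. A polynomial of moderate growth can be very small only near a zero. We use the following form of the standard minimum modulus estimate, see~\cite{Lev}.

\begin{lemma}\label{lem:modulus}
Let $F$ be a polynomial with $F(z_0)\ne0$, let $r=|z_1-z_0|$, and let $\Lambda>2M>0$. Suppose that $|F(z)|\le e^M|F(z_0)|$ for $|z-z_0|\le4r$, and that $|F(z_1)|\le e^{-\Lambda}|F(z_0)|$. Then $F$ has a zero within distance $12r\,2^{-\Lambda/M}$ of $z_1$.
\end{lemma}

\begin{proof}
Normalise so that $z_0=0$ and $F(0)=1$. By Jensen's formula, $F$ has at most $M/\log2$ zeros $a$ with $|a|<2r$. Write $F=Bg$, where $B(z)$ is the product of $2r(z-a)/(4r^2-\bar az)$ over these zeros. On $|z|<2r$, the function $M-\log|g|$ is harmonic and non-negative, and its value at $0$ is at most $M$. By Harnack's inequality its value at $z_1$ is at most $3M$. So $|g(z_1)|\ge e^{-2M}=4^{-M/\log2}$.

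Let $\delta$ be the smaller of $3r$ and the distance from $z_1$ to the nearest zero. Each factor of $B(z_1)$ has modulus at least $\delta/(3r)$. Hence $e^{-\Lambda}\ge(\delta/(12r))^{M/\log2}$, and so $\delta\le12r\,2^{-\Lambda/M}<3r$.
\end{proof}

\section{Minimum Degree}

Here we prove the results which do not involve connectivity. We begin by showing that $Z_G$ is large on the negative axis but grows slowly along it. For $p=1$, part (i) below is essentially the bound on acyclic orientations in~\cite{GKKS}.

\begin{lemma}\label{lem:growth}
Let $G$ have $n$ vertices, minimum degree $d\ge1$ and all weights equal to $p$. Put $D=pd$.
\begin{enumerate}[label=(\roman*)]
\item $W(G,1)\ge(D/e)^n$.
\item If $1\le T\le D/2$, then $\displaystyle\log\frac{W(G,T)}{W(G,1)}\le\frac{16nT}{D}\log\frac{eD}{T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Order the vertices uniformly at random, and let $b_x$ be the number of earlier neighbours of $x$. Lemma~\ref{lem:vertex} gives $W(G,1)\ge\prod_x(1+pb_x)$. As $b_x$ is uniform on $\{0,\dots,\deg x\}$, the mean of $\log(1+pb_x)$ is at least
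\[
\frac1{d+1}\sum_{i=0}^d\log\big(p(i+1)\big)\ge\log(D/e).
\]

(ii) Take $f$ to be a constant $t\in[1,D/2]$. By~\eqref{eq:deriv},
\[
\frac{d}{dt}\log W(G,t)=\sum_y\sum_{A\ni y}\frac{\omega(A)}{|A|}.
\]
Choose the integer $I\ge0$ with $2^I\le D/(2t)<2^{I+1}$. For $1\le i\le I$, a non-empty set with $|A|<2^i$ has $|\Gamma(A)|\ge d/2$. So Lemma~\ref{lem:escape}(iii), with $X=V$, gives $\omega_y(|A|<2^i)\le2^{i+1}e/D$. Thus the sets with $2^{i-1}\le|A|<2^i$ contribute at most $4e/D$ to the inner sum. By Lemma~\ref{lem:escape}(i), those with $|A|\ge2^I$ contribute at most $2^{-I}/t\le4/D$. The inner sum is therefore at most $4e(I+1)/D\le(16/D)\log(D/t)$. Summing over $y$ and integrating gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $D=pd$. If $D<300j$, then the stated distance exceeds $j$ and the zero at $0$ suffices. So let $D\ge300j$. We apply Lemma~\ref{lem:modulus} to $F=Z_G(\cdot\,,v)$ with $z_0=-1$ and $z_1=j$, so that $r=j+1\le2j$.

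By~\eqref{eq:potts} we have $0\le F(j)\le j^n$. Also $|F(-1)|=W(G,1)$, so by Lemma~\ref{lem:growth}(i) we may take $\Lambda=n\log(D/(ej))$. If $|z+1|\le4r$, then $|z|\le9j$, and~\eqref{eq:part} gives $|F(z)|\le W(G,9j)$. Since $e^2<9$, Lemma~\ref{lem:growth}(ii) allows us to take $M=144j\Lambda/D$. Then $\Lambda>2M$, and there is a zero within distance
\[
24j\,2^{-D/(144j)}\le24j\exp(-D/(210j))
\]
of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
The upper bound is the theorem of~\cite{Oxl,Tho,Woo97}. For the lower bound, let $G$ be a simple member of the class with $n$ vertices and minimum degree $d$. Note that $\rho\ge1$. For $q>\rho$, every loopless minor of $G$ has positive chromatic polynomial. By deletion and contraction, removing the edges of $G$ one at a time increases the chromatic polynomial, so $0<P_G(q)\le q^n$.

The polynomial $g(x)=x^nP_G(1/x)$ thus has degree at most $n$ and satisfies $|g|\le1$ on $[0,1/\rho]$. The extremal property of the Chebyshev polynomial $T_n$ gives
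\[
|g(-1)|\le T_n(1+2\rho)\le(2+4\rho)^n.
\]
But $|g(-1)|\ge(d/e)^n$ by Lemma~\ref{lem:growth}(i) with $p=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Let $\ell>r$ be prime, and let $P$ be the chromatic polynomial of the complete $r$-partite graph with parts of size $\ell$. Form $G$ from two disjoint copies of this graph by adding two non-adjacent vertices, each joined to all vertices of both copies. Then $G$ has $2r\ell+2$ vertices and minimum degree $(r-1)\ell+2$, and
\[
P_G(q)=qP(q-1)^2+q(q-1)P(q-2)^2 .
\]
The real zeros with $q\le1$ are $0$ and $1$. If $q>1$ is a zero, then $z=q-1$ is a common zero of $P(z)$ and $P(z-1)$. The greatest common divisor of these two polynomials is monic with integer coefficients. So it suffices to show that their greatest common divisor modulo $\ell$ has degree at most $r(r-1)$.

The number of partitions of an $\ell$-set into $b$ parts is divisible by $\ell$ when $1<b<\ell$. Also $(z)_\ell\equiv X\pmod\ell$, where $X=z^\ell-z$. Counting partitions into independent sets, we obtain
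\[
P(z)\equiv F_r(z,X)\pmod \ell,\qquad\text{where}\quad F_s(z,X)=\sum_{i=0}^s\binom si(z)_iX^{s-i}.
\]
The $F_s$ are Charlier polynomials, with exponential generating function $(1+t)^ze^{Xt}$. From this we read off
\[
F_r(z,X)-F_r(z-1,X)=rF_{r-1}(z-1,X),\qquad F_{s+1}=(z+X-s)F_s+sXF_{s-1}.
\]

Suppose that $P(z)=P(z-1)=0$ in the algebraic closure of $\mathbb F_\ell$. The value of $X$ is the same at $z$ and $z-1$, so $F_r$ and $F_{r-1}$ both vanish at $(z-1,X)$. If $X\ne0$, running the recurrence backwards gives $F_0=0$, which is false. Hence $X=0$ and $(z)_r=(z-1)_r=0$, so $z$ equals some $a\in\{1,\dots,r-1\}$.

Over $\mathbb F_\ell$ we have $P(a+u)\equiv F_r(a+u,-u)\pmod{u^\ell}$. The right-hand side has degree at most $r<\ell$ in $u$, and takes the non-zero value $a^r$ at $u=-a$. So $a$ has multiplicity at most $r$ as a zero of $P$ modulo $\ell$, as required.
\end{proof}

\section{Anchors}

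To construct an anchor, we must show that merging two blocks of $\pi$ makes $W_\pi$ much smaller. Connectivity enters through the following lemma.

\begin{lemma}\label{lem:reach}
Let $H$ be a simple $\kappa$-connected graph with at most $n$ vertices and all weights equal to $p$, where $\kappa\ge64\sqrt n$. Let $f$ be admissible. For every vertex $y$ and every set $X$ of at least $\kappa$ vertices,
\[
\omega_y(A\cap X=\emptyset)\le\frac{700\,n^{3/2}}{p\kappa^2}.
\]
\end{lemma}

\begin{proof}
We claim that every $T\subsetneq V(H)$ with $|T|\ge\kappa$ has a superset $T'$, with $T'=V(H)$ or $|T'|\ge|T|+\kappa/4$, such that
\begin{equation}\label{eq:step}
\omega_y(A\cap T=\emptyset\text{ and }A\cap T'\ne\emptyset)\le\frac{175\sqrt n}{p\kappa}.
\end{equation}
Starting from $X$, we then reach $V(H)$ in at most $4n/\kappa$ steps. Every set $A\ni y$ which misses $X$ is counted at one of these steps, so the lemma follows.

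Let $B$ be the set of vertices outside $T$ with at least $\kappa/2$ neighbours in $T$. If $T\cup B=V(H)$ or $|B|\ge\kappa/4$, take $T'=T\cup B$. By Lemma~\ref{lem:escape}(ii), the left-hand side of~\eqref{eq:step} is then at most $2/(p\kappa)$.

Suppose otherwise. Each vertex outside $T\cup B$ has more than $\kappa/2$ neighbours outside $T$, and so $|V(H)\setminus T|>\kappa/2$. A set covering all edges between $T$ and its complement either contains one of these two sets or separates $H$. Hence, by K\H{o}nig's theorem, there is a matching of more than $\kappa/2$ such edges. Let $U$ be the set of its ends outside $T\cup B$. Then $|U|\ge\kappa/4$.

Let $B'$ be the set of vertices outside $T$ with at least $|U|\kappa/(4n)$ neighbours in $U$. Counting adjacent pairs in $U\times(V(H)\setminus T)$ gives
\[
|U|\kappa/2\le|B'||U|+|U|\kappa/4,
\]
so $|B'|\ge\kappa/4$. Take $T'=T\cup B'$. Put $\lambda=\kappa^2/(16n)$ and $s=\lceil\kappa/\sqrt n\,\rceil$. Every vertex of $B'$ has at least $\lambda$ neighbours in $U$, and $s\le2\kappa/\sqrt n\le\lambda/2$.

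Consider a set $A\ni y$ which misses $T$ and meets $B'$. If $|A\cap U|\ge s$, then the matching shows that $|\Gamma(A)\cap T|\ge s$. By Lemma~\ref{lem:escape}(ii), these sets contribute at most $1/(ps)\le\sqrt n/(p\kappa)$. If $|A\cap U|<s$, then $|\Gamma(A)\cap U|\ge\lambda-s\ge\lambda/2$. By Lemma~\ref{lem:escape}(iii), these sets contribute at most $2es/(p\lambda)\le64e\sqrt n/(p\kappa)$. As $1+64e<175$, this proves~\eqref{eq:step}.
\end{proof}

Next we show that forbidding one further colour on a set $Y$ multiplies $W$ by a factor which grows with $|Y|$. The identity in the proof is a version of the vertex expansion used in~\cite{Oxl,Tho,Woo97}. Write $\chi_Y(A)=\mathbf 1[A\cap Y\ne\emptyset]$.

\begin{lemma}\label{lem:gain}
Let $H$ be a loopless weighted graph, let $\Phi$ be the potential of a field with $b$ colours, and let $q$ be a real number with $\Phi-q\ge1$. For every $Y\subseteq V(H)$,
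\[
W(H,\Phi+\chi_Y-q)\ge\Big(1+\frac{|Y|}{b-q}\Big)W(H,\Phi-q).
\]
\end{lemma}

\begin{proof}
Let $Y=\{x_1,\dots,x_h\}$. Form $H_i$ from $H$ by joining $x_i$ to each of $x_1,\dots,x_{i-1}$ by a new edge of weight $1$. Let $\Phi_i\ge\Phi$ be the potential obtained by setting $u_{x_i,1}=\dots=u_{x_i,b}=0$.

Let $z>b$ be an integer and let $\sigma:V(H)\to[z]$. The number of colours greater than $b$ which are absent from $Y$ equals
\[
z-b-\sum_{i=1}^h\mathbf 1\big[\sigma(x_i)>b\text{ and }\sigma(x_i)\notin\{\sigma(x_1),\dots,\sigma(x_{i-1})\}\big].
\]
Multiply this equality by the weight of $\sigma$ in~\eqref{eq:potts} and sum over $\sigma$. The colours greater than $b$ are interchangeable, and forbidding one of them on $Y$ adds $\chi_Y$ to the potential. We obtain
\[
(z-b)W(H,\Phi+\chi_Y-z)=(z-b)W(H,\Phi-z)-\sum_{i=1}^hW(H_i,\Phi_i-z).
\]
This is a polynomial identity, so it holds at $z=q$. There $W(H_i,\Phi_i-q)\ge W(H,\Phi-q)$, by monotonicity in the edges and in $f$. Finally, divide by $q-b$, which is negative because $\Phi\le b$.
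\end{proof}

\begin{lemma}\label{lem:merge}
Let $G$ be a $k$-connected graph on $n$ vertices, and suppose that
\[
\eta:=\frac{12000\,n^{3/2}}{p^3k^2}\le1.
\]
Let $S$ be a set of $m\le k/2$ vertices. Let $\pi'$ be obtained from a partition $\pi$ of $S$ by merging two blocks. If $q\ge0$ and $\Phi_{\pi'}-q\ge1$, then
\[
W_{\pi'}(q)\le e^4m\eta\,W_\pi(q).
\]
\end{lemma}

\begin{proof}
Put $\kappa=\lceil pk/4\rceil$. From $\eta\le1$ we get $n\ge pk\ge100n^{3/4}$, so $\kappa\ge64\sqrt n$. The graph $H=G-S$ has connectivity at least $k/2\ge\kappa$.

We first show that, for every admissible $f$ on $H$, every vertex $y$ of $H$ and every non-empty $B\subseteq S$,
\begin{equation}\label{eq:soft}
\sum_{A\ni y}\big(1-\varphi_B(A)\big)\omega(A)\le\eta .
\end{equation}
Choose $a\in B$, and let $X$ contain each neighbour of $a$ in $H$ independently with probability $p$. Then $1-\varphi_B(A)$ is at most the probability that $A$ misses $X$. The mean of $|X|$ is at least $pk/2$, so by Chebyshev's inequality $|X|<\kappa$ has probability at most $8/(pk)$. When $|X|\ge\kappa$ we use Lemma~\ref{lem:reach}. Otherwise we use $\sum_{A\ni y}\omega(A)\le1$, which follows from Lemma~\ref{lem:escape}(i). The sum in~\eqref{eq:soft} is thus at most $700n^{3/2}/(p\kappa^2)+8/(pk)\le\eta$.

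Let $B$ and $B'$ be the blocks which are merged. Put $f=\Phi_{\pi'}-q$ and $\psi=\varphi_B\varphi_{B'}$, so that $W_\pi(q)=W(H,f+\psi)$ by~\eqref{eq:union}. Choose any set $Y$ of $\lceil1/\eta\rceil$ vertices of $H$, which is possible because $\lceil1/\eta\rceil\le k/2$. Let $\psi^*=\max(\psi,\chi_Y)$. For $0\le s\le1$, the function $f_s=f+(1-s)\psi+s\psi^*$ is admissible, and
\[
0\le\psi^*-\psi\le\chi_Y\cdot\big((1-\varphi_B)+(1-\varphi_{B'})\big).
\]
By~\eqref{eq:deriv} and~\eqref{eq:soft}, the derivative of $\log W(H,f_s)$ is at most $2\eta|Y|\le4$. Together with Lemma~\ref{lem:gain}, this gives
\[
e^4\,W_\pi(q)\ \ge\ W(H,f+\psi^*)\ \ge\ W(H,f+\chi_Y)\ \ge\ \frac{|Y|}{m}\,W(H,f)\ \ge\ \frac{W_{\pi'}(q)}{m\eta}.\qedhere
\]
\end{proof}

It remains to choose $S$ so that Lemma~\ref{lem:merge} applies to most of the merges in any partition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $C$ large in terms of $p$. Then $n>k\ge C$ is large as well. Put
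\[
r=\lceil\log n\rceil,\qquad m_0=\Big\lceil\frac{20Rn}{pk}\Big\rceil,\qquad m=rm_0 .
\]
The hypothesis on $k$ gives
\[
20R\le m\le\frac{42Rn\log n}{pk}\le\frac{42k}{pC^2n^{3/4}}.
\]
Let $\eta$ be as in Lemma~\ref{lem:merge}. For large $C$ we have $m\le k/2$ and
\[
m^2\eta\le\frac{12000\cdot42^2}{p^5C^4}\le\frac1{100e^6}.
\]
In particular $\eta\le1$, and $\theta=e^4m\eta$ satisfies $1/n\le\theta\le1/(100e^2m)$.

Choose disjoint sets $S_1,\dots,S_r\subseteq V$ of size $m_0$ uniformly at random. The number of neighbours of a given vertex in $S_i$ is hypergeometric with mean at least $20R/p\ge20\log n$. By the Chernoff bound~\cite[Theorem~2.10]{JLR}, it is less than half its mean with probability at most $n^{-5/2}$. As $nr\cdot n^{-5/2}<1$, we can fix the sets so that every vertex has at least $10R/p$ neighbours in each $S_i$. We claim that their union $S$ is an anchor of order $R$.

Let $\pi$ be a partition of $S$ and let $t=t(\pi)$. Take a forest in the complete graph on $S$ whose components are the blocks of $\pi$. It has $t$ edges, each of which meets at most two of the sets $S_i$. So some $S_i$ meets at most $2t/r$ of them. Let $\tau$ be obtained from $\pi$ by making each vertex of this $S_i$ a singleton. Then $t(\tau)\ge(1-2/r)t$.

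A singleton $\{a\}$ with a neighbour in $A$ has $\varphi_{\{a\}}(A)\ge p$. Hence $\tau$ and all its refinements have potential at least $10R$. For $q\in[0,R+1]$, we may therefore apply Lemma~\ref{lem:merge} to each of the $t(\tau)$ merges leading from the partition into singletons to $\tau$. This gives
\[
\frac{W_\tau(q)}{W_0(q)}\le\theta^{(1-2/r)t}\le\big(n^{2/r}\theta\big)^t\le(e^2\theta)^t\le(100m)^{-t},
\]
which proves the claim.

There are no negative zeros, since $W(G,x)\ge x^n$ for $x>0$. By Lemma~\ref{lem:anchor}, the real zeros in $(-\infty,R+\frac12]$ are thus simple zeros $q_0,\dots,q_R$, where $q_j$ is the only complex zero at distance less than $n^{-2}$ from $j$. Clearly $q_0=0$. For $1\le j\le R$, Theorem~\ref{thm:degree} supplies a zero within distance $24j\exp(-pk/(210j))$ of $j$. Since $R\le n^{1/4}$ and $k\ge n^{7/8}$, this distance is less than $n^{-2}$, so that zero is $q_j$.
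\end{proof}

We close with what we have not proved. Our arguments say nothing about the region $q>4$, $v<-q$ left open in~\cite{OP}. We also do not expect the exponent $7/8$ to be optimal. Indeed, Theorem~\ref{thm:degree} suggests that the connectivity need not grow with the graph at all.

\begin{conjecture}
For every $v\in[-1,0)$ and every non-integer $q>0$, there is an integer $k$ such that $(-1)^{n-\lceil q\rceil}Z_G(q,v)>0$ for every $k$-connected graph $G$ on $n$ vertices.
\end{conjecture}

A single anchor cannot establish this. Our set $S$ must dominate the graph, so it may need about $n/k$ vertices, and it must also be so small that the merging of any two of its colours is unlikely. These requirements are compatible only when $k$ is at least a power of $n$.

\end{document}
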